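\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Ty}{\mathrm{Ty}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\Ctx}{\mathrm{Ctx}}
\newcommand{\RFib}{\mathrm{RFib}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lift}{\mathrm{lift}}

\title{A coherence criterion for $\infty$-type theories}
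\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a syntactic condition under which the initial model of an
$\infty$-type theory is $0$-truncated. The condition admits record types with
$\eta$, strictly positive inductive families, cumulative universes, arbitrary
axioms, and functions defined by non-overlapping, size-change terminating
pattern matching. It covers Martin-L\"of type theory with W-types and large
elimination, and homotopy type theory with the usual higher inductive types.
The proof does not use normalization: we show that every model receives a
morphism from a $1$-model.
\end{abstract}

\section{Introduction}

In an \emph{$\infty$-type theory} \cite{NU}, judgmental equations hold up to
homotopy. Models of such a theory are easy to extract from structured
$(\infty,1)$-categories, whereas the syntax one actually writes satisfies its
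equations strictly. The two are connected when the initial model of the
$\infty$-type theory is $0$-truncated. That model is then the ordinary syntax,
which therefore maps to every higher model. We call such a theory
\emph{coherent}.

So far coherence has been established one theory at a time. Nguyen and Uemura
\cite{NU} treat unit, $\Sigma$- and intensional identity types, and sketch the
case of $\Pi$-types. Uemura \cite{U} develops a strategy based on
normalization and carries it out for $\Pi$-types, natural numbers and some
constants. He leaves open the problem of finding a good sufficient condition.
Petrowitsch \cite{Pet} has recently proved coherence for $\Sigma$-, $\Pi$- and
identity types with a cumulative hierarchy of univalent universes.

In this paper we give a sufficient condition that can be read off from the
presentation of a theory. It consists of checks familiar from proof
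assistants: positivity, universe levels, absence of overlaps, and termination.
These checks have homotopical meaning. Positivity lets us replace a data type
by an equivalent one whose constructors are cofibrations. Absence of overlaps
makes the patterns of a definition into a single cofibration. Termination
lets us turn its defining homotopies into equations by a transfinite sequence
of homotopy extensions.

\subsection{Contributions}

We define \emph{well-founded presentations} of $\infty$-type theories
(Definition~\ref{def:wf}) and prove that every model of a theory so presented
receives a morphism from a $1$-model. Consequently its initial model and its
free models are $0$-truncated (Theorem~\ref{thm:main}). This answers the
coherence part of Uemura's question and contains the coherence theorem for his
example. New instances include arbitrary inductive families, W-types, large
elimination, higher inductive types, the rule K, and nested recursion on
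several arguments, in any combination with one another and with cumulative
universes. An impredicative universe of strict propositions may also be added
(Proposition~\ref{prop:sprop}).

The side conditions of the criterion refer only to the underlying ordinary
type theory, and no theory-specific verification in higher dimensions remains.
Neither the overlap condition nor the termination condition can be omitted.

The strongest statement one might hope for is that every orthogonal and
terminating presentation is coherent. We do not prove this; see
Section~\ref{sec:limits}. Nor do we prove a normalization theorem.

\subsection{Organization}

Section~\ref{sec:tt} recalls $\infty$-type theories, and Section~\ref{sec:wf}
introduces well-founded presentations. Section~\ref{sec:lifts} reduces
coherence to a lifting problem. Section~\ref{sec:class} constructs the strict
objects of types and terms, and Section~\ref{sec:rec} treats data types and
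recursion. The lifting problem is solved in Section~\ref{sec:coh}.

\subsection{Preliminaries}

We use $(\infty,1)$-categories and model categories as in \cite{Lur}. As in
\cite{Pet,Mar}, we assume that there are enough inaccessible cardinals: the
universe of small sets is to contain arbitrarily large ones. We apply the
universal properties of freely generated $\infty$-type theories to locally
small targets. This is harmless, since a small set of objects of such a target
lies in a small full subcategory closed under the structure.

\subsection{Related work}

Our method continues the splitting technique of \cite{NU,Pet}, which presents
presheaves on a model by a model topos and uses Shulman's universes
\cite{Shu}. The retract argument and the idea of making reflexivity a
cofibration come from that line of work. Maruyama \cite{Mar} uses the same
universes to realize elementary $\infty$-toposes by strict models. Cherradi
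\cite{Che} interprets W-types in quasicategories by turning the structure map
of an initial algebra into a cofibration and correcting the eliminator along a
homotopy; this is the closest precedent for Section~\ref{sec:rec}. Our
algebras need not be initial in any sense, our replacement respects universe
levels, and our recursions are not restricted to eliminators.

The description of type formers by cartesian squares is Awodey's \cite{Awo}.
Inductive families are due to Dybjer \cite{Dyb}, dependent pattern matching to
Coquand \cite{Coq}, and the size-change principle to Lee, Jones and Ben-Amram
\cite{LJB}. The relation between partial map classifiers and trivial
fibrations is standard \cite{GS}, as is the transfinite analysis of W-types in
model categories \cite{BM}. Other forms of the coherence problem are studied
by Bocquet \cite{Boc} and by Altenkirch, Kaposi and Xie \cite{AKX}.

\section{$\infty$-type theories}
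\label{sec:tt}

We follow \cite{NU} and \cite[Section 2]{U}. An \emph{$(\infty,1)$-category
with representable maps} has finite limits and a class of exponentiable maps
that contains the identities and is stable under composition and pullback.
Morphisms preserve finite limits, representable maps, and pushforwards along
representable maps. An \emph{$\infty$-type theory} is a small such category.
The theory $\DD$ is freely generated by a representable map
$\partial\colon\Tm\to\Ty$. We write $\tau\T$ for the universal $1$-type theory
under $\T$, that is, the ordinary type theory with the same presentation.

A \emph{model} $M$ of $\T$ is an $(\infty,1)$-category $\Ctx(M)$ with a
terminal object and a morphism $M\colon\T\to\RFib_{\Ctx(M)}$. Here a map of
right fibrations is representable if it has a right adjoint, which we call
context extension. A morphism of models $N\to M$ is a functor
$F\colon\Ctx(N)\to\Ctx(M)$ preserving the terminal object, with a morphism
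$\T\to\Fun([1],\RFib)_F$ whose two components are $N$ and $M$. An object of
$\Fun([1],\RFib)_F$ is a map of right fibrations over $F$. A map in this
category is representable if both components are and context extension is
preserved. Finite limits and pushforwards along representable maps are
computed componentwise \cite[Example 2.2]{U}.

A \emph{$1$-model} is a model $N$ for which $\Ctx(N)$ is a $1$-category and
every $N(X)$ has discrete fibers. Every theory has an initial model.

\begin{definition}
A theory $\T$ is \emph{coherent} if its initial model is a $1$-model or,
equivalently, coincides with the initial model of $\tau\T$
\cite[Problem 2.6]{U}.
\end{definition}

\begin{lemma}
\label{lem:retract}
If the initial model $M$ of $\T$ receives a morphism from a $1$-model $N$,
then $\T$ is coherent.
\end{lemma}
\begin{proof}
By initiality the composite $M\to N\to M$ is the identity. Hence the mapping
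spaces of $\Ctx(M)$ and the fibers of each $M(X)$ are retracts of sets.
\end{proof}

\section{Well-founded presentations}
\label{sec:wf}

\subsection{Declarations}

Let $\T$ be an $\infty$-type theory under $\DD$. For $A\colon X\to\Ty$, we
write $\Tm(A)\to X$ for the pullback of $\partial$ along $A$.

\begin{definition}
A \emph{telescope} is a finite composite of pullbacks of $\partial$. The
\emph{small families} form the least class of maps that contains the
equivalences and $\partial$ and is closed under composition, pullback, and
pushforward along telescopes. The \emph{families} form the least such class
that also contains $\Ty\to1$. An \emph{arity} is an object $X$ such that
$X\to1$ is a family.
\end{definition}

Thus an arity is a list of premises of an inference rule. For instance,
$\sum_{A:\Ty}(\Tm(A)\to\Ty)$ is the arity of $\Pi$-formation.

\begin{definition}
\label{def:decl}
A \emph{declaration} over $\T$ is a free extension of one of four kinds.

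\smallskip\noindent\textbf{Record.} Given an arity $P$ and a small family
$E\to P$, adjoin $F\colon P\to\Ty$ and an equivalence $E\simeq\Tm(F)$ over
$P$.

\smallskip\noindent\textbf{Data type.} Let $\Theta$ be an arity of parameters
and $I\to\Theta$ a family of indices. For each of finitely many symbols $c$,
let there be given a small family $S_c\to\Theta$, finitely many telescopes
$Q_{c,k}\to S_c$, and maps $i_c\colon S_c\to I$ and
$j_{c,k}\colon Q_{c,k}\to I$ over $\Theta$. For $Y\to I$ put
\[
  \Phi_c(Y)=\sum_{s:S_c}\ \prod_k\ \prod_{q:Q_{c,k}(s)}Y(j_{c,k}(q)),
\]
regarded over $I$ through $i_c$. Adjoin $D\colon I\to\Ty$ and
\emph{constructors} $c\colon\Phi_c(\Tm(D))\to\Tm(D)$ over $I$.

\smallskip\noindent\textbf{Universe.} Given a \emph{level} $n\in\mathbb N$,
adjoin $U\colon1\to\Ty$ and $\El_U\colon\Tm(U)\to\Ty$. Optionally, given an
earlier universe $V$ of level at most $n$, adjoin also a map
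$\lift\colon\Tm(V)\to\Tm(U)$ over $\Ty$.

\smallskip\noindent\textbf{Function.} Let $X$ be an arity. Let $Z\to X$, the
\emph{target}, be either a family or a pullback of some $\El_U$. A
\emph{clause} consists of
\begin{itemize}
\item an arity $A$ and a map $l\colon A\to X$, the \emph{left-hand side};
\item a tower $B_m\to\dots\to B_0=A$, where $B_k$ is the pushforward of
  $u_k^*Z$ along a telescope $Q_k\to B_{k-1}$, for a map $u_k\colon Q_k\to X$
  that we refer to as a \emph{call};
\item a map $r\colon B_m\to Z$ over the composite $B_m\to A\to X$.
\end{itemize}
A section $f$ of $Z\to X$ induces a section of each $B_k\to B_{k-1}$.
Composing these with $r$ gives a map $R(f)\colon A\to Z$ over $l$. Given
finitely many clauses, adjoin a section $f$ and, for each clause, a homotopy
$f\circ l\simeq R(f)$ over $X$.
\end{definition}

The object $B_k$ holds the results of the first $k$ recursive calls. A call may
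occur under binders and may depend on the results of earlier calls. Clauses
need not be exhaustive; a function with no clauses is a \emph{constant}.

\subsection{Side conditions}

Suppose that $\T$ has been built from $\DD$ by declarations. The next two
definitions are made in the ordinary category $\tau\T$.

\begin{definition}
\label{def:level}
The \emph{$n$-small types} $X\to\Ty$ and the \emph{$n$-small families} are
generated by the following rules.
\begin{enumerate}
\item The $n$-small types are closed under precomposition. For a universe $U$
  of level $m$, the type $\El_U$ is $n$-small if $m\le n$, and $U$ is $n$-small
  if $m<n$.
\item If $A\colon X\to\Ty$ is $n$-small, so is $\Tm(A)\to X$. The $n$-small
  families contain the isomorphisms and are closed under composition,
  pullback, and pushforward along $n$-small telescopes.
\item For a record and $g\colon X\to P$, the type $Fg$ is $n$-small if $g^*E$
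  is.
\item For a data type and $g\colon X\to I$, the type $Dg$ is $n$-small if the
  pullbacks of all $S_c\to\Theta$ and $Q_{c,k}\to S_c$ along $X\to\Theta$ are.
\end{enumerate}
\end{definition}

\begin{definition}
\label{def:pattern}
\begin{enumerate}
\item The \emph{patterns} form the least class of maps that contains the
  isomorphisms, constructors and lifts, is closed under composition, pullback
  and the pushforward functors along telescopes, and contains $l$ whenever it
  contains some $gl$.
\item \emph{Apartness} of two maps with a common codomain is generated by four
  rules. Distinct constructors of a data type are apart. If $l,l'$ are apart,
  so are $la,l'a'$ for any $a,a'$. If $gl,gl'$ are apart, so are $l,l'$. If
  $l,l'$ are apart and $g$ is a pattern, then $gl,gl'$ are apart.
\item For $y,z\colon Q\to\Tm(D)$, we call $y$ an \emph{immediate subterm} of
  $z$ if $z=c(s,(g_k)_k)$ and $y=g_k(q)$ for some $c$, some $k$, and some map
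  $(s,(g_k)_k,q)$ from $Q$ to $\Phi_c(\Tm(D))\times_{S_c}Q_{c,k}$. We write
  $\prec$ for the transitive closure of this relation.
\end{enumerate}
\end{definition}

For a call $u\colon Q\to X$, let $l_u$ be the composite $Q\to A\to X$ of the
projection with the left-hand side of its clause.

\begin{definition}
\label{def:wf}
A \emph{well-founded presentation} of $\T$ is a continuous, possibly
transfinite sequence of declarations $\DD=\T_0\to\T_1\to\cdots$ with colimit
$\T$, in which every function satisfies the following conditions at the stage
where it is declared.
\begin{itemize}
\item[(W1)] If the target is given as the pullback of $\El_U$ along
  $X\to\Ty$, then this type is $n$-small for $n$ the level of $U$, and there
  are no calls.
\item[(W2)] The left-hand sides are patterns and are pairwise apart.
\item[(W3)] There are maps $x_1,\dots,x_e$ from $X$ to objects $\Tm(D)$ of data
  types with the \emph{size-change property} below.
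\end{itemize}
Say that $s\to t$ is an \emph{edge} for a call $u$ if $x_tu=x_sl_u$ or
$x_tu\prec x_sl_u$, and a \emph{strict edge} in the second case. The
size-change property asks that for every infinite sequence $u_1,u_2,\dots$ of
calls there be $i_0$ and indices $(t_i)_{i\ge i_0}$ such that $t_i\to t_{i+1}$
is an edge for $u_i$, strict for infinitely many $i$.
\end{definition}

Structural and lexicographic recursion satisfy (W3).

\subsection{Running example}

The theory studied in \cite{U} has a well-founded presentation. Its
$\Pi$-types are the record with $P=\sum_{A:\Ty}(\Tm(A)\to\Ty)$ and
$E(A,B)=\prod_{a:\Tm(A)}\Tm(B(a))$. Its natural numbers are the data type with
$\Theta=I=1$, $\Phi_{\mathrm{zero}}(Y)=1$ and $\Phi_{\mathrm{succ}}(Y)=Y$. Its
induction operator is a function with two clauses, whose left-hand sides are
the pullbacks of the two constructors along the projection to the principal
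argument. The only call is at an immediate subterm. The remaining operators
are constants.

\begin{example}
\label{ex:more}
The following can be added in any combination.
\begin{enumerate}
\item Unit and $\Sigma$-types with $\eta$ are records.
\item Empty types, sums, W-types, identity types and general inductive
  families are data types. Their eliminators are declared as for the natural
  numbers. If a recursive argument is a function, the corresponding method
  binds variables of $\Pi$-type. The target $X\times\Ty$ gives large
  elimination.
\item The rule K is a function with one clause. Its left-hand side
  $(A,a,P,d)\mapsto(A,a,P,d,\mathrm{refl})$ has a retraction and so is a
  pattern.
\item A code in $U$ for a type former, with its decoding equation, is a
  constant with a target as in (W1). For $\Pi$-types, take
  $X=\sum_{a:\Tm(U)}(\Tm(\El_Ua)\to\Tm(U))$ and the type
  $\Pi(\El_Ua,\El_U\circ b)$. Strict cumulativity is the clause
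  $\pi_U(\lift\,a,\lift\circ b)=\lift(\pi_V(a,b))$, whose left-hand side is a
  pattern.
\item Function extensionality, univalence and any other axioms are constants.
\item Consider a higher inductive type whose point constructors have the form
  of Definition~\ref{def:decl}, such as a sphere, pushout, quotient or
  propositional truncation. Declare the data type of its point constructors
  and add the path constructors as constants. The eliminator has a clause for
  each point constructor. The propositional computation rules for paths are
  further constants, in accordance with \cite[Chapter 6]{HoTT}.
\end{enumerate}
\end{example}

\section{Strict lifts}
\label{sec:lifts}

Fix a model $M$ of a theory $\T$. Let $\E=\RFib_{\Ctx(M)}$, now with all maps
representable, and write $J\colon\T\to\E$ for the morphism given by $M$.

\subsection{Semantic setup}

Choose a small simplicial category presenting $\Ctx(M)$. Let $\M$ be the
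category of simplicial presheaves on it with the injective model structure,
and let $\gamma\colon\M\to\E$ be the localization. As an ordinary category,
$\M$ consists of the presheaves of sets on a small category $\mathbb C$. We may
thus speak of the elements of an object $X$, of their restrictions, and of
their number $|X|$. A map is \emph{$\kappa$-small} if every element of its
codomain has fewer than $\kappa$ preimages. We use the following facts.

\begin{itemize}
\item[(M1)] The model category $\M$ is combinatorial, simplicial and right
  proper, and its cofibrations are the monomorphisms. Hence $\gamma$ preserves
  pullbacks along fibrations. Pullback along a fibration is left Quillen, so
  the pushforward of a fibration along a fibration is a fibration and is
  preserved by $\gamma$.
\item[(M2)] For a fibration $Z\to X$, the sections over $X\times\Delta^n$ are
  the $n$-simplices of a Kan complex modeling the space of sections of
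  $\gamma Z\to\gamma X$. Restriction to a subobject of $X$ is a Kan fibration.
\item[(M3)] For every sufficiently large inaccessible $\kappa$, there is a
  univalent $\kappa$-small fibration
  $\widetilde{\mathcal U}_\kappa\to\mathcal U_\kappa$ with fibrant base and the
  \emph{realignment} property. That is, for a $\kappa$-small fibration $p$ over
  $B$ and a subobject $A\subset B$, every pullback square from $p|_A$ to
  $\widetilde{\mathcal U}_\kappa\to\mathcal U_\kappa$ extends to a pullback
  square from $p$.
\end{itemize}

The first two facts are standard \cite{Lur}. The third is due to Shulman
\cite[Sections 5 and 8, in particular Theorem 5.22]{Shu}. Univalence means that
the projections from the object of equivalences
$\mathrm{Eq}(\widetilde{\mathcal U}_\kappa)$ to $\mathcal U_\kappa$ are trivial
fibrations. We also recall that, for a weak equivalence $w$ between fibrations
over $B$, the fibration $\mathrm{isEquiv}(w)\to B$ is trivial \cite{ShuR}.

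\subsection{Gluing strict and weak structure}

\begin{construction}
Let $\G$ be the comma $(\infty,1)$-category $\gamma\downarrow\E$. An object $X$
has a \emph{strict part} $X^s\in\M$, a \emph{weak part} $X^w\in\E$, and a map
$\gamma X^s\to X^w$. A map $X\to B$ is \emph{tight} if $X^s\to B^s$ is a
fibration and $\gamma X^s\to\gamma B^s\times_{B^w}X^w$ is an equivalence. An
object $X$ is tight if $X\to1$ is.
\end{construction}

The tight objects span a full subcategory equivalent to the ordinary category
of fibrant objects of $\M$, and on this subcategory the weak part is $\gamma$.
We use this identification freely. The tight maps between tight objects are
the fibrations.

\begin{lemma}
\label{lem:glue}
The tight maps make $\G$ an $(\infty,1)$-category with representable maps.
Finite limits and pushforwards along tight maps are computed componentwise.
The pushforward of a tight map along a tight map is tight.
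\end{lemma}
\begin{proof}
Limits in $\gamma\downarrow\E$ are componentwise. Tight maps contain the
identities and are closed under composition. They are stable under pullback by
(M1), which for a tight $p\colon X\to B$ and any $C\to B$ gives
\begin{equation}
\label{eq:tight}
  \gamma(C^s\times_{B^s}X^s)\simeq\gamma C^s\times_{B^w}X^w.
\end{equation}
Let $Z\to X$ be any map. By \eqref{eq:tight}, the counit in $\M$ gives a map
$\gamma(p^s_*Z^s)\times_{B^w}X^w\to\gamma Z^s\to Z^w$. Its transpose
$\gamma(p^s_*Z^s)\to p^w_*Z^w$ defines an object $p_*Z$ over $B$. The space of
maps $C\to p_*Z$ over $B$ is the pullback of
\[
  \M_{/B^s}(C^s,p^s_*Z^s)\longrightarrow\E_{/B^w}(\gamma C^s,p^w_*Z^w)
  \longleftarrow\E_{/B^w}(C^w,p^w_*Z^w).
\]
Transposing each term and using \eqref{eq:tight} identifies it with the space
of maps $p^*C\to Z$ over $X$. So $p_*Z$ is the pushforward. The last assertion
follows from (M1) and the Beck--Chevalley condition in $\E$.
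\end{proof}

\begin{definition}
A \emph{strict lift} of $J$ is a morphism $G\colon\T\to\G$ together with an
equivalence $G^w\simeq J$.
\end{definition}

Since $\M$ is a $1$-category, $G^s$ factors through $\tau\T$.

\begin{proposition}
\label{prop:cover}
A strict lift of $J$ gives a $1$-model $N$ and a morphism $N\to M$.
\end{proposition}
\begin{proof}
Let $\C\subset\M$ be the least full subcategory that contains $1$ and contains
$\Gamma\times_{G^sX}G^sY$ whenever $\Gamma\in\C$, $\Gamma\to G^sX$ is a map,
and $Y\to X$ is representable in $\T$. It is essentially small. Put
$N(X)=\C_{/G^sX}$. The functor $N$ is left exact and sends representable maps
to maps having the above pullbacks as context extensions. It preserves
pushforwards along them by the adjunction in $\M$, as in
\cite[Construction 2.12]{U}. Thus $N$ is a $1$-model.

Since $GY\to GX$ is tight, we have
\[
  \gamma(\Gamma\times_{G^sX}G^sY)\simeq\gamma\Gamma\times_{JX}JY.
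\]
By induction, $\gamma$ sends $\C$ to representable right fibrations. It
therefore restricts to a functor $F\colon\C\to\Ctx(M)$ preserving the terminal
object. The maps $\gamma G^sX\to JX$ induce maps $N(X)\to M(X)$ over $F$,
naturally in $X$. The resulting functor $\T\to\Fun([1],\RFib)_F$ preserves
representable maps by the displayed equivalence. It preserves finite limits
and pushforwards because both its components do.
\end{proof}

\section{Classifiers}
\label{sec:class}

We next choose the strict lift of $\partial$. It must be able to name a
prescribed fibration on the nose, while respecting universe levels.

Represent $J(\partial)$ by a fibration $\partial^0\colon\Tm^0\to\Ty^0$ between
fibrant objects. Let $\mu$ be an infinite cardinal bounding the number of arrows
of $\mathbb C$, the sizes of $\Ty^0$ and $\Tm^0$, and the size of some
representative of each $JX$. Take it so large that, for every inaccessible
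$\kappa>\mu$, fact (M3) holds and the factorizations of $\M$ preserve objects of
size less than $\kappa$. Choose inaccessible cardinals
\[
  \mu<\kappa_0<\kappa_1<\dots<\lambda.
\]
For each of them, the small maps are closed under composition, pullback and
pushforward along one another.

\begin{definition}
A \emph{marked fibration} is a fibration $p\colon E\to B$ with a commutative
square $p\to\partial^0$ such that $E\to B\times_{\Ty^0}\Tm^0$ is a weak
equivalence. Morphisms are pullback squares commuting with the markings. A
\emph{$\kappa$-classifier} is a $\kappa$-small marked fibration $v$ with the
following property: for every $\kappa$-small marked fibration $p$ over $B$ and
every $A\subset B$, each morphism $p|_A\to v$ extends to a morphism $p\to v$.
\end{definition}

\begin{lemma}
\label{lem:class}
Let $\kappa>\mu$ be inaccessible. A $\kappa$-classifier exists, and the base of
every $\kappa$-classifier maps to $\Ty^0$ by a trivial fibration.
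\end{lemma}
\begin{proof}
Let $W$ be the object of triples
$(a:\Ty^0,\ y:\mathcal U_\kappa,\
w:\widetilde{\mathcal U}_\kappa(y)\simeq\Tm^0(a))$. Let $v$ be the pullback of
$\widetilde{\mathcal U}_\kappa$ to $W$, marked by evaluating $w$. Since
$\partial^0$ is $\kappa$-small, $W\to\Ty^0$ is a pullback of a projection
$\mathrm{Eq}(\widetilde{\mathcal U}_\kappa)\to\mathcal U_\kappa$. It is
therefore a trivial fibration.

Given $p|_A\to v$, extend the component $y$ by realignment. The marking of $p$
extends both $a$ and the function underlying $w$. The witness that this
function is an equivalence extends because $\mathrm{isEquiv}(w)\to B$ is a
trivial fibration. So $v$ is a classifier.

Let $v'$ be any $\kappa$-classifier, with base $W'$. Consider $A\subset B$, a
map $B\to\Ty^0$, and a lift $A\to W'$. Classify the marked fibration $v'|_A$ by
a map $A\to W$ over $\Ty^0$, and extend this map to $B$ along the trivial
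fibration $W\to\Ty^0$. Pulling back $v$ gives a marked fibration $p$ over $B$
with $p|_A\cong v'|_A$. An extension of $p|_A\to v'$ to $p$ provides the
required lift $B\to W'$.
\end{proof}

Fix a $\lambda$-classifier $\partial'\colon\Tm'\to\Ty'$. By
Lemma~\ref{lem:class}, it is a fibration between fibrant objects, and its
marking identifies $\gamma\partial'$ with $J(\partial)$.

\begin{lemma}
\label{lem:levels}
There are subobjects $\Ty_0\subset\Ty_1\subset\dots\subset\Ty'$ such that
$|\Ty_n|\le\kappa_n$ and the restriction of $\partial'$ to $\Ty_n$ is a
$\kappa_n$-classifier.
\end{lemma}
\begin{proof}
Suppose that $Y\subset\Ty'$ has size at most $\kappa_n$ and that
$\partial'|_Y$ is $\kappa_n$-small. Call an extension problem
$(p,\ A\subset B,\ p|_A\to\partial'|_Y)$ \emph{basic} if $p$ is $\kappa_n$-small
and $|B|\le\mu$. Since $\kappa_n^{<\kappa_n}=\kappa_n$, there are at most
$\kappa_n$ basic problems up to isomorphism. Solve each of them in $\partial'$
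and add the images of the solutions to $Y$. This preserves both assumptions on
$Y$. Start from $\Ty_{n-1}$, or from $\emptyset$ if $n=0$, and repeat the step
$\mu^+$ times, taking unions at limits. Let $\Ty_n$ be the result. Every basic
problem for $\Ty_n$ occurs at some stage and so has a solution in $\Ty_n$.

For a general problem, Zorn's lemma gives a maximal partial solution, defined
over some $A'\subset B$. An element $b\notin A'$ would generate a subobject
$\langle b\rangle$ of size at most $\mu$. Solving the basic problem for
$A'\cap\langle b\rangle\subset\langle b\rangle$ and gluing would then enlarge
the solution, since being a pullback square can be checked fiber by fiber.
Hence $A'=B$.
\end{proof}

In particular, each $\Ty_n\to\Ty^0$ is a trivial fibration, and each inclusion
$\Ty_n\subset\Ty'$ is a weak equivalence.

\begin{lemma}
\label{lem:realize}
Let $p\colon E\to B$ be a $\lambda$-small fibration between fibrant objects.
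Every cartesian square $\gamma p\to J(\partial)$ is, up to homotopy, the image
of a pullback square $p\to\partial'$ with the following property. If
$g\colon X\to B$ is a map such that $g^*p$ is $\kappa_n$-small, then
$X\to B\to\Ty'$ factors through $\Ty_n$.
\end{lemma}
\begin{proof}
In the injective model structure on the arrow category of $\M$, all objects
are cofibrant and $\partial^0$ is fibrant. So the given square is represented
by a marking of $p$. Let $B_n\subset B$ be the largest subobject over which $p$
is $\kappa_n$-small. Classify $p|_{B_0}$ by a map to $\Ty_0$, extend to
$B_1\to\Ty_1$, and so on. Finally extend from $\bigcup_nB_n$ to $B\to\Ty'$.
Every $g$ as in the statement factors through $B_n$.
\end{proof}

\section{Data types and recursion}
\label{sec:rec}

In this section we work in $\M$.

\subsection{Well-founded resolutions of algebras}

Let $\Theta,I,S_c,Q_{c,k},i_c,j_{c,k}$ be objects and maps of $\M$ arranged as
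in a data type declaration, with all $S_c\to\Theta$ and $Q_{c,k}\to S_c$
$\lambda$-small. The endofunctor $\Phi=\coprod_c\Phi_c$ of $\M_{/I}$ preserves
monomorphisms.

\begin{lemma}
\label{lem:data}
Let $D^0\to I$ be a $\Phi$-algebra whose fibers have size at most $\mu$. There
is a map of $\Phi$-algebras $D'\to D^0$ with the following properties.
\begin{enumerate}
\item The map $D'\to D^0$ is a trivial fibration.
\item The structure map $\Phi D'\to D'$ is a monomorphism.
\item There is an ordinal-valued function $\rk$ on the elements of $D'$ that
  does not increase under restriction and satisfies
  $\rk(g_k(q))<\rk(c(s,(g_k)_k))$.
\item Let $\kappa$ be $\lambda$ or some $\kappa_n$. If $X\to\Theta$ pulls back
  all $S_c\to\Theta$ and $Q_{c,k}\to S_c$ to $\kappa$-small maps, then it pulls
  back $D'\to I$ to a $\kappa$-small map.
\end{enumerate}
\end{lemma}
\begin{proof}
For $Y\to D^0$, let $Y^+\to D^0$ be its partial map classifier in $\M_{/D^0}$.
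An element of $Y^+$ consists of an element $x$ of $D^0$, a sieve, and a lift of
$x$ to $Y$ defined on that sieve. The elements with maximal sieve give a
monomorphism $Y\to Y^+$, and $(-)^+$ preserves monomorphisms. A partial map
defined on a subobject of $B$ is also a partial map on $B$. Hence $Y^+\to D^0$
has the right lifting property against monomorphisms and is a trivial
fibration.

Regard $\Phi Y$ as an object over $D^0$ through $\Phi Y\to\Phi D^0\to D^0$.
Define a chain of monomorphisms over $D^0$ by
\[
  D_0=\emptyset,\qquad D_{\alpha+1}=(\Phi D_\alpha)^+,
\]
with unions at limits, and put $D'=\bigcup_{\alpha<\lambda}D_\alpha$. An
element of $(\Phi D')^+$ involves fewer than $\lambda$ elements of $D'$, so
$D'=(\Phi D')^+$. This gives (1). Take $\Phi D'\to(\Phi D')^+$ as the structure
map. It is monic and lies over $D^0$, which gives (2) and shows that
$D'\to D^0$ is a map of algebras.

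Let $\rk(d)$ be the least $\alpha$ with $d\in D_\alpha$. It is a successor. If
$c(s,(g_k)_k)$ lies in $(\Phi D_\alpha)^+$, then all values of the $g_k$ lie in
$D_\alpha$. This gives (3).

For (4), fix an element $\theta$ in the image of $X$. Choose $\nu$ with
$\mu\le\nu<\kappa$ bounding the number of elements of the $S_c$ and $Q_{c,k}$
that lie over restrictions of $\theta$. Consider only elements of $I$ over such
restrictions. An element of $(\Phi Y)^+$ over a given one is specified by one
of at most $\mu$ elements of $D^0$, a sieve, at most $\mu$ elements of the
$S_c$, and at most $\nu$ elements of $Y$. The last of these lie in fibers
determined by the preceding data. It follows that the chain is stationary over
$\theta$ from stage $\nu^+$ on. It also follows that if the relevant fibers of
$Y$ have size at most $2^\nu$, then so do those of $(\Phi Y)^+$. As
$\nu^+\le2^\nu$, induction bounds the relevant fibers of $D'$ by
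$2^\nu<\kappa$.
\end{proof}

\subsection{Strictifying recursive equations}

Let $Z\to X$ be a fibration and $l\colon A\to X$ a monomorphism, which we treat
as an inclusion. For $Y\subset X$, write $\Gamma(Y)$ for the Kan complex of
sections of $Z$ over $Y$. Let $(X^\alpha)$ be a continuous increasing chain of
subobjects with $X^0=\emptyset$ and union $X$. Put $A^\alpha=A\cap X^\alpha$.

\begin{definition}
A simplicial map $R\colon\Gamma(X)\to\Gamma(A)$ is \emph{guarded} if there are
maps $R_\alpha\colon\Gamma(X^\alpha)\to\Gamma(A^{\alpha+1})$ that commute with
$R$ and with one another under restriction.
\end{definition}

\begin{lemma}
\label{lem:rec}
If $R$ is guarded, then every component of the homotopy equalizer of
$R,l^*\colon\Gamma(X)\rightrightarrows\Gamma(A)$ contains a point of the strict
equalizer.
\end{lemma}
\begin{proof}
Let $f_0$ be a vertex of $\Gamma(X)$ and $h$ a path from $R(f_0)$ to $l^*f_0$.
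We construct compatible maps $p_\alpha\colon\Delta^1\to\Gamma(X^\alpha)$ and
$s_\alpha\colon\Delta^1\times\Delta^1\to\Gamma(A^\alpha)$. We require that
$p_\alpha$ start at the restriction of $f_0$ and that, over $A^\alpha$,
\begin{gather*}
  s_\alpha(0,-)=h,\qquad s_\alpha(1,-)\text{ is constant},\\
  s_\alpha(-,0)=R_\alpha\circ p_\alpha,\qquad s_\alpha(-,1)=l^*\circ p_\alpha.
\end{gather*}
There is nothing to do at $0$. At a limit we use that $\Gamma$ sends unions of
chains to limits.

Suppose that $p_\alpha$ and $s_\alpha$ are given. The path
$R_\alpha\circ p_\alpha$ is already defined over $A^{\alpha+1}$. Together with
$h$ and the constant path at $R_\alpha(p_\alpha(1))$, it forms an open box in
$\Gamma(A^{\alpha+1})$ whose restriction to $A^\alpha$ is filled by $s_\alpha$.
Since $\Gamma(A^{\alpha+1})\to\Gamma(A^\alpha)$ is a Kan fibration, the box has
a filler $s_{\alpha+1}$ extending $s_\alpha$. The new side $s_{\alpha+1}(-,1)$
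starts at $f_0$ and agrees with $p_\alpha$ over
$A^{\alpha+1}\cap X^\alpha=A^\alpha$. The two therefore glue to a path in
$\Gamma(X^\alpha\cup A^{\alpha+1})$. Lift this to a path $p_{\alpha+1}$ in
$\Gamma(X^{\alpha+1})$ starting at $f_0$. All the requirements hold at
$\alpha+1$.

In the end we obtain $p$ over $X$ and $s$ over $A$. As $s(1,-)$ is constant,
$f=p(1)$ satisfies $R(f)=l^*f$. The pair $(p,s)$ is a path in the homotopy
equalizer from $(f_0,h)$ to $f$ with its constant path.
\end{proof}

\subsection{Running example}

For the natural numbers, $D^0$ is an arbitrary object with a point and an
endomorphism. Its successor need not be injective and may have fixed points.
An element of $D'$ is an element of $D^0$ together with, on some sieve, a
well-founded record of how it arises from zero or from a successor.
Lemma~\ref{lem:rec} deforms the induction operator rank by rank. Its value is
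forced where such a record is present and is obtained by homotopy extension
elsewhere.

\section{Coherence results}
\label{sec:coh}

\subsection{Lifting a presentation}

\begin{proposition}
\label{prop:lift}
If $\T$ has a well-founded presentation, then $J$ has a strict lift $G$ with
$G(\partial)=\partial'$.
\end{proposition}
\begin{proof}
We construct compatible strict lifts of the restrictions of $J$ to the theories
$\T_\xi$. On $\T_0=\DD$ take $\partial'$. At a limit stage the lifts assemble
by the universal property of the colimit.

Suppose that $G$ has been constructed on $\T_\xi$. By Lemma~\ref{lem:glue}, it
sends families to tight maps and arities to tight objects. It sends small
families to $\lambda$-small maps. We suppress $G$ from the notation. We have to
give the data of the next declaration in $\G$ in such a way that their weak part
is equivalent to the data given by $J$.

\smallskip\noindent\emph{Records.} The data amount to a cartesian square from
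$E\to P$ to $\partial$. Apply Lemma~\ref{lem:realize}.

\smallskip\noindent\emph{Data types.} The data amount to a map $Y\to I$, maps
$\Phi_c(Y)\to Y$ over $I$, and a cartesian square from $Y\to I$ to $\partial$.
Represent $J(D)$ by a map $I\to\Ty^0$, and let $D^0\to I$ be the pullback of
$\partial^0$. Each $\Phi_c(D^0)$ is tight by Lemma~\ref{lem:glue}. By (M2), the
constructors given by $J$ are represented by maps $\Phi_c(D^0)\to D^0$ over $I$.
Apply Lemma~\ref{lem:data}. The resulting $D'\to I$ is a $\lambda$-small
fibration, and $D'\to D^0$ is a weak equivalence of algebras. Thus the weak part
of the algebra $D'$ is the algebra given by $J$. Lift its cartesian square to
$J(\partial)$ by Lemma~\ref{lem:realize}.

\smallskip\noindent\emph{Universes.} Let $n$ be the level. Represent
$J(\El_U)$ by a fibration $U^0\to\Ty^0$ with $|U^0|<\kappa_0$. If there is a
lift from a universe $V$ of level $m$, represent it by a map $V^0\to U^0$ over
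$\Ty^0$, where $V^0$ was chosen when $V$ was declared. Factoring this map as a
cofibration followed by a trivial fibration, and replacing $U^0$, we may assume
it monic. Put
\[
  U'=U^0\times_{\Ty^0}\Ty_n.
\]
Define $\El_U$ as the fibration $U'\to\Ty_n$ followed by the inclusion in
$\Ty'$. Define $\lift$ as the induced monomorphism
$V^0\times_{\Ty^0}\Ty_m\to U'$. The projections to $V^0$, $U^0$ and $\Ty^0$ are
weak equivalences, so these data lift those of $J$. Finally apply
Lemma~\ref{lem:realize} to $U'\to1$. Since $|U'|\le\kappa_n$, the resulting type
$U$ lies in $\Ty_{n+1}$.

\smallskip\noindent\emph{Functions.} The functor $G^s$ factors through
$\tau\T_\xi$, and all earlier records, data types and universes were lifted as
just described. Induction on Definitions~\ref{def:level} and~\ref{def:pattern}
therefore gives three facts about strict parts.
\begin{enumerate}
\item[(a)] The $n$-small types factor through $\Ty_n$, and the $n$-small
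  families are $\kappa_n$-small. For records and data types this uses
  Lemmas~\ref{lem:realize} and~\ref{lem:data}(4).
\item[(b)] Patterns are monic, and maps that are apart have disjoint images.
  The base cases are Lemma~\ref{lem:data}(2) and the construction of $\lift$.
\item[(c)] If $y\prec z$, then $\rk(y(q))<\rk(z(q))$ for every element $q$, by
  Lemma~\ref{lem:data}(3).
\end{enumerate}

The target $Z\to X$ is tight. For a family we know this. In the other case,
(W1) and (a) show that $X\to\Ty'$ factors through the subobject $\Ty_n$. The
strict part of $Z\to X$ is then a pullback of the fibration $U'\to\Ty_n$. As
$\Ty_n\subset\Ty'$ is a weak equivalence, $\gamma$ sends it to the pullback of
$J(\El_U)$.

Index the clauses by $\rho$. The objects of sections $\prod_XZ$ and
$\prod_\rho\prod_{A_\rho}l_\rho^*Z$ exist in $\G$ and are tight. Applying the
two sides of the clauses to the generic section gives maps
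\[
  R,\ l^*\colon\ \prod\nolimits_XZ\ \rightrightarrows\
  \prod\nolimits_\rho\prod\nolimits_{A_\rho}l_\rho^*Z.
\]
This construction is preserved by taking strict and weak parts. In $\G$ and in
$\E$, the data of the declaration are the global points of the equalizer of
this pair.

The pair is a diagram of fibrant objects of $\M$, and its weak part is its
image under $\gamma$. On fibrant objects, $\E(1,\gamma-)$ is naturally modeled
by the simplicial mapping space $\Map(1,-)$, with $\gamma$ acting as the
inclusion of vertices. By (W2) and (b), the left-hand sides combine into a
monomorphism $l\colon A=\coprod_\rho A_\rho\to X$ in $\M$. So the data in $\E$
form the homotopy equalizer of
$R,l^*\colon\Gamma(X)\rightrightarrows\Gamma(A)$. The data in $\G$ are the
vertices of the strict equalizer, and taking weak parts is the canonical map
between the two. By Lemma~\ref{lem:rec}, it remains to filter $X$ so that $R$
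is guarded.

For elements $x,y$ of $X$, write $y\lhd x$ if there are a call $u\colon Q\to X$
and an element $q$ of $Q$ such that $y=u(q)$ and $l_u(q)$ is a restriction of
$x$. An infinite $\lhd$-descending chain $y_1,y_2,\dots$ would determine an
infinite sequence of calls. Take indices $t_i$ as in (W3). By (c) and the
monotonicity of $\rk$ under restriction, the ordinals $\rk(x_{t_i}(y_i))$ would
form a non-increasing sequence with infinitely many strict drops. Hence $\lhd$
is well-founded.

Let $X^\alpha$ consist of the elements of $\lhd$-rank less than $\alpha$. It is
a subobject, because every predecessor of a restriction of $x$ is a predecessor
of $x$. Each call $u_k$ sends the part of $Q_k$ lying over $A^{\alpha+1}$ into
$X^\alpha$. A section of $Z$ over $X^\alpha\times\Delta^n$ therefore induces
sections of all the maps $B_k\to B_{k-1}$ above $A^{\alpha+1}\times\Delta^n$.
Composing them with $r$ defines $R_\alpha$, compatibly with restriction and with
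$R$. So $R$ is guarded.
\end{proof}

\subsection{The coherence theorem}

By a \emph{free model} of $\T$ we mean the initial model of an extension of $\T$
by type and term constants, each of which may depend on earlier ones.

\begin{theorem}
\label{thm:main}
Let $\T$ be an $\infty$-type theory with a well-founded presentation.
\begin{enumerate}
\item Every model of $\T$ receives a morphism from a $1$-model.
\item The theory $\T$ is coherent, and all its free models are $1$-models.
\end{enumerate}
In particular, this holds for every theory assembled from the rules in
Example~\ref{ex:more}.
\end{theorem}
\begin{proof}
Propositions~\ref{prop:lift} and~\ref{prop:cover} give (1).
Lemma~\ref{lem:retract} then gives coherence. Adding constants to a
well-founded presentation yields a well-founded presentation, so the same
argument applies to free models.
\end{proof}

The ordinary syntax of such a theory thus has an essentially unique
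interpretation in each of its higher models. Moreover, the maps out of arities
that enter a declaration can be specified in the ordinary type theory:

\begin{corollary}
Let $\T$ have a well-founded presentation. For every arity $X$ and every object
$Y$, the map $\T(X,Y)\to\tau\T(X,Y)$ is an equivalence.
\end{corollary}
\begin{proof}
The slice $\T_{/X}$ is obtained by freely adjoining a global section of $X$
\cite[Section 3]{NU}. It therefore has a well-founded presentation, and
$\tau(\T_{/X})\simeq(\tau\T)_{/X}$. In the initial model of any theory $\T'$,
the fiber of an object $Y'$ over the terminal context is $\T'(1,Y')$
\cite[Section 4.2]{NU}. Apply Theorem~\ref{thm:main} to $\T'=\T_{/X}$ and take
$Y'=X\times Y$.
\end{proof}

\subsection{Strict propositions}

One impredicative construction is also within reach. A \emph{universe of strict
propositions} is a declaration of $U$ and $\El_U$ together with a homotopy over
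$\Tm(U)$ between the two projections
$\Tm(\El_U)\times_{\Tm(U)}\Tm(\El_U)\to\Tm(\El_U)$. It takes part in no lifts.
We give it level $-1$, and we count the type $U$ itself as $n$-small for
$n\ge1$. Define $(-1)$-smallness by rules (1)--(3) of
Definition~\ref{def:level}, but allow pushforward along \emph{all} telescopes.
We also count $(-1)$-small types as $n$-small for every $n$. Condition (W1)
then allows codes in $U$ for arbitrary products of propositions.

\begin{proposition}
\label{prop:sprop}
Theorem~\ref{thm:main} remains true if universes of strict propositions are
allowed as declarations.
\end{proposition}
\begin{proof}
Let $\Ty_{-1}\subset\Ty_0$ be the largest subobject over which $\partial'$ is
monic. Let $P^0\subset\Ty^0$ be the objectwise union of components representing
the subobject of $J(\Ty)$ over which $J(\partial)$ is monic. An objectwise union
of components includes by a fibration, since trivial cofibrations are
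objectwise bijective on components.

We claim that $\Ty_{-1}\to P^0$ is a trivial fibration. Take $A\subset B$, a
map $B\to P^0$, and a lift $A\to\Ty_{-1}$. Let $H\to B$ be the pullback of
$\partial^0$ and let $E\subset B$ be its image. Then $E$ is an objectwise union
of components and $H\to E$ is a trivial fibration. The pullback of $\partial'$
to $A$ is a monic fibration weakly equivalent to $H|_A$, so it equals $E|_A$.
Its marking is a section of $H\to E$ over $E|_A$, which extends over $E$. The
classifying map to $\Ty_0$ then extends over $B$. It lands in $\Ty_{-1}$
because $E\to B$ is monic. This proves the claim.

The adjoined homotopy says that $J(\El_U)$ factors through $\gamma P^0$, and the
space of such homotopies is then contractible. Represent this factorization by
a fibration $U^0\to P^0$ with $|U^0|<\kappa_0$. Put
$U'=U^0\times_{P^0}\Ty_{-1}$ and proceed as for the other universes. The two
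projections are strictly equal, so the homotopy lifts.

Monomorphisms are stable under composition, pullback and pushforward, and are
$\kappa_0$-small. Thus (a) extends to say that $(-1)$-small types factor through
$\Ty_{-1}$ and $(-1)$-small families are monic. The targets allowed by (W1) are
still tight, because $\gamma\Ty_{-1}\to J(\Ty)$ is monic. The rest of the proof
of Proposition~\ref{prop:lift} is unchanged.
\end{proof}

\subsection{Limits of the criterion}
\label{sec:limits}

Neither (W2) nor (W3) can be omitted. Start with a type constant $B$ and a term
$b:B$. Declare a term $f:B$ either with two clauses $f=b$, or with the single
recursive clause $f=f$. The first presentation violates only (W2), and the
second only (W3). In both cases the initial model contains a loop at $f$.
Interpret the theory in spaces with $\Ty=1$ and $\Tm=S^1$, choosing the new
homotopies so that this loop generates $\pi_1(S^1)$. Taking the powers of $S^1$
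as contexts gives a model in which the loop is nontrivial. So neither theory is
coherent.

The criterion is sufficient, and we do not claim that it is necessary. It does
not cover proof-relevant impredicative universes, as in the calculus of
constructions. Nor does it cover inductive-recursive, inductive-inductive or
coinductive types. We leave open whether every orthogonal, strongly normalizing
presentation is coherent.

\begin{thebibliography}{99}

\bibitem{AKX} T.~Altenkirch, A.~Kaposi and S.~Xie. The groupoid-syntax of type
theory is a set. arXiv:2509.14988, 2025.

\bibitem{Awo} S.~Awodey. Natural models of homotopy type theory.
\emph{Math. Structures Comput. Sci.} 28, 2018.

\bibitem{BM} B.~van den Berg and I.~Moerdijk. W-types in homotopy type theory.
\emph{Math. Structures Comput. Sci.} 25, 2015.

\bibitem{Boc} R.~Bocquet. Towards coherence theorems for equational extensions
of type theories. arXiv:2304.10343, 2023.

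\bibitem{Che} E.~M.~Cherradi. Interpreting type theory in a quasicategory: a
Yoneda approach. arXiv:2207.01967, 2022.

\bibitem{Coq} T.~Coquand. Pattern matching with dependent types. In
\emph{Proceedings of the Workshop on Types for Proofs and Programs}, 1992.

\bibitem{Dyb} P.~Dybjer. Inductive families. \emph{Formal Aspects of Computing}
6, 1994.

\bibitem{GS} N.~Gambino and C.~Sattler. The Frobenius condition, right
properness, and uniform fibrations. \emph{J. Pure Appl. Algebra} 221, 2017.

\bibitem{LJB} C.~S.~Lee, N.~D.~Jones and A.~M.~Ben-Amram. The size-change
principle for program termination. In \emph{POPL}, 2001.

\bibitem{Lur} J.~Lurie. \emph{Higher Topos Theory}. Princeton University Press,
2009.

\bibitem{Mar} Y.~Maruyama. Homotopy type theory and elementary
$\infty$-toposes: proof of the internal language conjecture. arXiv:2612.00624,
2026.

\bibitem{NU} H.~K.~Nguyen and T.~Uemura. $\infty$-type theories.
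arXiv:2205.00798, 2022.

\bibitem{Pet} M.~Petrowitsch. Homotopy type theory as the internal language of
elementary $\infty$-toposes. arXiv:2612.10708, 2026.

\bibitem{ShuR} M.~Shulman. The univalence axiom for elegant Reedy presheaves.
arXiv:1307.6248, 2013.

\bibitem{Shu} M.~Shulman. All $(\infty,1)$-toposes have strict univalent
universes. arXiv:1904.07004, 2019.

\bibitem{U} T.~Uemura. Normalization and coherence for $\infty$-type theories.
arXiv:2212.11764, 2022.

\bibitem{HoTT} The Univalent Foundations Program. \emph{Homotopy Type Theory:
Univalent Foundations of Mathematics}. Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
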